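\documentclass[a4paper]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Ff}{\mathbb F}
\newcommand{\Kk}{\mathbb K}
\newcommand{\CC}{\mathcal C}
\newcommand{\CO}{\mathcal O}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\Gal}{\operatorname{Gal}}
\renewcommand{\phi}{\varphi}

\title{Finite undecidability of algebraically bounded fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
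A field is finitely undecidable if every finite part of its theory has an undecidable set of consequences. We prove that every infinite algebraically bounded field is finitely undecidable, and that so is every henselian field of finite imperfection degree satisfying the Ax--Kochen--Ershov principle for elementary extensions. We deduce that all pseudo $p$-adically closed fields are finitely undecidable, settling a problem left open by Tyrrell.
\end{abstract}

\maketitle

\section{Introduction}

The classical decidability theorems for fields all rest on infinite axiom schemes, with one axiom for each degree. This is so for the complex and real numbers, for the $p$-adic numbers and for pseudo-finite fields. Ziegler, \cite{Zi}, showed that for algebraically closed, real closed and $p$-adically closed fields the schemes cannot be truncated: any finitely many of the axioms have an undecidable set of consequences. A field $K$ is called \emph{finitely undecidable} if this holds for every finite subset of $\mathrm{Th}(K)$. Ziegler's work was continued by Shlapentokh and Videla, \cite{SV}, and it leads to two questions, whose history can be found in \cite{Ty1}.

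\begin{question}\label{Q:general}
\begin{enumerate}
\item Is every infinite field finitely undecidable?
\item Is there an infinite field whose theory is finitely axiomatizable?
\end{enumerate}
\end{question}

A complete finitely axiomatizable theory is decidable, so a finitely undecidable field is not an example for (2).

The strongest results that we know of are due to Tyrrell. In \cite{Ty1} he extended Ziegler's construction to several classes of henselian valued fields. Using the classification of Anscombe and Jahnke, \cite{AJ}, he deduced that every dependent henselian non-trivially valued field is finitely undecidable. In \cite{Ty2} he treated PAC and PRC fields, by coding graphs in absolute Galois groups. That method meets an obstacle for pseudo $p$-adically closed (P$p$C) fields. For those he showed that the bounded ones are not finitely axiomatizable, and left open:

\begin{question}\label{Q:PpC}
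Is every P$p$C field finitely undecidable?
\end{question}

In this note we answer Question \ref{Q:PpC} positively. More generally, we answer Question \ref{Q:general}(1) for all algebraically bounded fields, and for all henselian fields of finite imperfection degree that are model complete relative to the value group and the residue field (Theorem \ref{T:main}). Besides P$p$C fields, this covers fields such as $\Ff_p((\Qq))$, the perfect hull of $\Ff_p((t))$, and some decidable fields that are not large (Corollary \ref{C:list}). As far as we know, these cases are new too. We do not settle Question \ref{Q:general} for arbitrary fields, and for $\Ff_p((t))$ our result is conditional (Remark \ref{R:limits}).

The approach has a parallel in the classification of strongly dependent fields, under Shelah's conjecture, by Halevi, Hasson and Jahnke, \cite{HHJ}. They find a valuation that the field can see, push the problem down to its residue field, and compare the field with a Hahn field, coarsening the valuation when this is needed for an Ax--Kochen--Ershov principle to apply. Our fields may have no such valuation, but we only have to preserve one sentence, and this leaves room to create one. We build a field that embeds both in a saturated model of $\mathrm{Th}(K)$ and in a Hahn field $k((\Gamma))$. The first embedding makes the sentence true. The second provides a definable valuation with residue field $k$, and we take for $k$ one of Ziegler's fields. The use of a prime larger than all degrees that the sentence can detect is Ziegler's idea. Defining valuation rings by norm forms goes back to J.~Robinson and Rumely, see \cite{Ru}.

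\section{Background}

All languages consist of the language of rings and at most countably many additional relation symbols. A valuation is named by a predicate for its ring. Definitions and interpretations may use parameters. We write $P$ for the prime field. A field is \emph{bounded} if it has finitely many separable extensions of each degree, and \emph{$n$-closed} if it has no proper extension of degree at most $n$.

We use Ziegler's theorem as a black box, and only in the case that approximates algebraically closed fields.

\begin{fact}\label{F:Ziegler}
\begin{enumerate}
\item \cite{Zi} For every $n$ and every characteristic there is a countable $n$-closed field of that characteristic interpreting $(\Zz,+,\cdot)$.
\item \cite{TMR} If a sentence has a model interpreting $(\Zz,+,\cdot)$, then its set of consequences is undecidable.
\end{enumerate}
\end{fact}

For (1), Ziegler constructs, for any prime $q$ other than the characteristic, such a field all of whose proper finite extensions have degree divisible by $q$.

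We call a field $K$, possibly with additional relations, \emph{algebraically bounded} if there are an $\aleph_1$-saturated $\Kk\equiv K$ and a countable subfield $K_0\subseteq\Kk$ such that, for every finite tuple $b$ from $\Kk$, the model theoretic algebraic closure of $b$ is contained in $K_0(b)^{\alg}$. Up to naming parameters this is van den Dries' notion, see \cite{vdD, JY1}. Examples include perfect PAC fields, \cite{ChHr}, henselian valued fields of characteristic $0$, \cite{vdD}, model complete large fields, \cite{JuKo}, and the curve-excluding fields of Johnson and Ye, \cite{JY2}, which are not large.

For a valuation $v$ on $K$ we write $\CO_v$, $vK$ and $Kv$ for the valuation ring, the value group and the residue field. We refer to \cite{EP} for coarsenings and ramification theory. A Hahn field $k((\Gamma))$ is maximal, hence henselian and defectless: the degree of a finite extension is the product of its ramification index and its residue degree. We will also need the implicit function theorem.

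\begin{fact}\cite[\S 7]{PZ}\label{F:IFT}
Let $v$ be a non-trivial henselian valuation on $K$ and $g\in K[Z,W]$, where $Z$ is a tuple of variables and $W$ a single variable. Assume that $g(z_0,w_0)=0$ and $\partial_Wg(z_0,w_0)\neq0$, and let $U$ be a neighbourhood of $(z_0,w_0)$. Then for every $z$ close enough to $z_0$ there is $w$ with $(z,w)\in U$ and $g(z,w)=0$.
\end{fact}

A henselian valued field is \emph{separably tame} if its absolute ramification group is trivial, and \emph{tame} if it is, in addition, perfect. So every henselian valued field of residue characteristic $0$ is tame. Both classes are elementary.

Let $(K,v)$ be a henselian valued field with $v$ non-trivial. Assume that either $\ch K=p>0$ and $K$ has a finite $p$-basis $\tau$, or $\ch K=0$ and $\tau$ is the empty tuple. We say that $(K,v)$ is \emph{relatively model complete} if, for some such $\tau$, whenever $M\subseteq M'$ are models of $\mathrm{Th}(K,v,\tau)$ with $vM\prec vM'$ and $Mv\prec M'v$, we have $M\prec M'$. Note that $M'/M$ is separable, since the two fields have a common $p$-basis. The Ax--Kochen--Ershov principles of Kuhlmann, \cite{Ku}, and of Kuhlmann and Pal, \cite{KP}, therefore give:

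\begin{fact}\label{F:AKE}
A non-trivially valued field that is tame, or separably tame of finite imperfection degree, is relatively model complete.
\end{fact}

Finally, a field $K$ of characteristic $0$ is \emph{P$p$C} if every smooth geometrically integral $K$-variety that has a point in each $p$-adic closure of $K$ has a point in $K$. \emph{PRC} fields are defined in the same way with real closures. Both classes are elementary, see \cite{Fe}. Real closed and $p$-adically closed fields are bounded, and over such a field a smooth integral variety with one rational point has a Zariski dense set of them. Their relatively algebraically closed subfields are elementary substructures (in the $p$-adic case see \cite[Theorems 3.4 and 5.1]{PR}).

\section{Finitely undecidable fields}

Our main result is:

\begin{theorem}\label{T:main}
Let $K$ be either
\begin{enumerate}
\item[(a)] an infinite algebraically bounded field, possibly with additional relations, or
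\item[(b)] a relatively model complete henselian valued field.
\end{enumerate}
For every sentence $\sigma$ true in $K$ there is $n$ with the following property. For every countable $n$-closed field $k$ with $\ch k=\ch K$, there is a field $L\models\sigma$ with a valuation that is definable in the language of rings and has residue field $k$.

In particular $K$ is finitely undecidable, both in its own language and in the language of rings.
\end{theorem}

The last assertion follows from the rest. Choose $k$ as in Fact \ref{F:Ziegler}(1). Then the pure field $L$ interprets $(\Zz,+,\cdot)$, and Fact \ref{F:Ziegler}(2) applies. So we concentrate on constructing $L$.

Fix an $\aleph_1$-saturated $\Kk\equiv K$. We write $\sigma$ using only $\neg$, $\wedge$ and $\exists$, and let $\Delta$ be the finite set of formulas $\phi(x,y)$, with $x$ a single variable, such that $\exists x\,\phi(x,y)$ is a subformula of $\sigma$. By induction on subformulas, a subfield $L\subseteq\Kk$, with the induced relations, satisfies $\sigma$ provided that it meets every non-empty set $\phi(\Kk,b)$ with $\phi\in\Delta$ and $b$ from $L$.

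For a prime $q$, let $N(Z;S)\in\Zz[Z_0,\dots,Z_{q-1},S]$ be the determinant of multiplication by $\sum_{i<q}Z_iX^i$ modulo $X^q-S$. This norm form is homogeneous of degree $q$ in $Z$, and $N(Z_0,0,\dots,0;S)=Z_0^q$. We will use it because its level sets are rational varieties over any field in which $S$ is a $q$-th power, but may have no points over a subfield.

\begin{lemma}\label{L:norm}
Let $F$ be a field with $\ch F\ne q$ and let $s,r\in F^\times$.
\begin{enumerate}
\item The polynomial $N(Z;s)-r$ is absolutely irreducible, and at each of its zeros some partial derivative is non-zero. If $z$ and $z'$ are zeros of transcendence degree $q-1$ over $F$, then $z\mapsto z'$ defines an $F$-isomorphism $F(z)\to F(z')$.
\item If $F$ is a countable subfield of $\Kk$ and $s$ is a $q$-th power in $\Kk$, then $N(Z;s)-r$ has a zero in $\Kk$ of transcendence degree $q-1$ over $F$.
\end{enumerate}
\end{lemma}

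\begin{proof}
(1) As $X^q-s$ is separable, a linear change of variables over $F^{\alg}$ turns the polynomial into $Y_1\cdots Y_q-r$. This is irreducible and defines a smooth hypersurface. The ideal of a zero of transcendence degree $q-1$ is a prime of height one containing $N(Z;s)-r$, so it is generated by that polynomial.

(2) Let $\theta\in\Kk$ satisfy $\theta^q=s$. Then $F(\theta)[X]/(X^q-s)$ is the product of $F(\theta)$ and an algebra of dimension $q-1$. So a linear change of variables over $F(\theta)$ turns $N(Z;s)$ into $Y_0\cdot N'(Y_1,\dots,Y_{q-1})$, with $N'\neq0$. Choose $y_1,\dots,y_{q-1}\in\Kk$ algebraically independent over $F$ and put $y_0=r/N'(y_1,\dots,y_{q-1})$. The corresponding tuple $z$ is a zero, and $F(\theta,z)=F(\theta,y_1,\dots,y_{q-1})$.
\end{proof}

We now isolate what the construction requires of $\Kk$. An \emph{$n$-tower} over a field $E$ is the union of a finite or infinite sequence $E=E_0\subseteq E_1\subseteq\cdots$ with $E_{i+1}=E_i(a_i)$, where each $a_i$ is either transcendental or of degree at most $n$ over $E_i$.

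Let $n\geq\max\{2,\ch K\}$ and let $q>n$ be prime. Let $\CC$ be a family of countable subfields of $\Kk$, closed under unions of countable chains. Call a subfield of $\Kk$ \emph{good} if some $n$-tower over it belongs to $\CC$. We say that $\CC$ is \emph{$(n,q)$-admissible} if $P$ is good and the following hold for every $F\in\CC$.
\begin{enumerate}
\item[(A1)] If $\phi\in\Delta$, $b$ is from $F$ and $\phi(\Kk,b)\neq\emptyset$, then some $n$-tower over $F$ belongs to $\CC$ and meets $\phi(\Kk,b)$.
\item[(A2)] There is a $q$-th power $s\in\Kk$, transcendental over $F$, such that $F(s)$ is good.
\item[(A3)] If $s,r\in F^\times$ and $s$ is a $q$-th power in $\Kk$, then $N(Z;s)-r$ has a zero $z$ in $\Kk$, of transcendence degree $q-1$ over $F$, such that $F(z)$ is good.
\end{enumerate}

\begin{proposition}\label{P:construction}
If there is an $(n,q)$-admissible family, then $n$ has the property stated in Theorem \ref{T:main}.
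\end{proposition}

\begin{proof}
Let $\CC$ be such a family and let $k$ be a countable $n$-closed field with $\ch k=\ch K$. Put
\[
\Gamma=\Zz_{(q)}+\Zz_{(q)}\sqrt2\subseteq\mathbb R,\qquad \Omega=k((\Gamma)),
\]
where $\Zz_{(q)}$ is the localization of $\Zz$ at $q$, and let $u$ be the natural valuation on $\Omega$. As $\Gamma$ is divisible by every prime other than $q$, the ramification index of a finite extension of $\Omega$ is a power of $q$. So an extension of degree at most $n$ has ramification index $1$. It has residue degree $1$ because $k$ is $n$-closed. Since $\Omega$ is defectless, it follows that $\Omega$ is $n$-closed.

Every non-empty open subset of $\Omega$ is uncountable, so it contains an element transcendental over any given countable subfield. Consequently, any embedding of a countable field $E$ into $\Omega$ extends to every $n$-tower over $E$.

A \emph{stage} is a pair $(F,\iota)$, where $F\in\CC$ and $\iota:F\to\Omega$ is a field embedding. We have just seen that any embedding of a good field into $\Omega$ extends to a stage. In particular, stages exist. Applying (A2) twice, and choosing the images of the two new transcendental elements in suitable open sets, we get a stage $(F_0,\iota_0)$ and $s,t\in F_0$ such that
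\[
s\text{ is a $q$-th power in }\Kk,\qquad u(\iota_0s)=1,\qquad u(\iota_0t)=\sqrt2.
\]
Let $(F,\iota)$ be any stage extending $(F_0,\iota_0)$. We claim that each of the following can be achieved by passing to a larger stage.
\begin{enumerate}
\item[(i)] Given $\phi\in\Delta$ and $b$ from $F$ with $\phi(\Kk,b)\ne\emptyset$, the field meets $\phi(\Kk,b)$.
\item[(ii)] Given $\alpha\in k$, the image of some element of the field has residue $\alpha$.
\item[(iii)] Given $r\in F$ with $u(\iota r-1)>0$, the field contains a solution of $N(Z;s)=r$.
\end{enumerate}
For (i) use (A1). For (ii) use (A2), and send the new element to an element of residue $\alpha$ that is transcendental over $\iota F$.

For (iii), take $z$ as in (A3). Choose $z_1',\dots,z_{q-1}'\in\Omega$ of positive value and algebraically independent over $\iota F$. The polynomial
\[
N(Z_0,z_1',\dots,z_{q-1}';\iota s)-\iota r\in\CO_u[Z_0]
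\]
reduces to $Z_0^q-1$, which has $1$ as a simple root. By Hensel's lemma it has a root $z_0'\in\Omega$. By Lemma \ref{L:norm}(1), $z\mapsto z'$ extends $\iota$ to $F(z)$, and $F(z)$ is good. This proves the claim.

Each stage poses countably many such tasks, and the union of a countable chain of stages is a stage. So there is a stage $(L,\iota)$ extending $(F_0,\iota_0)$ in which all of its own tasks are fulfilled. By (i), $L\models\sigma$. From now on we identify the field $L$ with $\iota L$. By (ii), the residue field of $(L,u)$ is $k$. It remains to define $u$ in $L$. Let $\psi(x)$ be the formula
\[
\exists z\ \ N(z;s)=1+tx^q .
\]
We show that, for $x\in L$,
\begin{equation}\label{E:psi}
L\models\psi(x)\iff u(tx^q)>0 .
\end{equation}
The implication from right to left is (iii). For the converse, note first that
\[
(\sqrt2+q\Gamma)\cap(\Zz+q\Gamma)=\emptyset,
\]
as one sees by comparing coefficients of $\sqrt 2$. In particular $u(tx^q)\neq0$. If $u(tx^q)<0$, then $u(1+tx^q)\in\sqrt2+q\Gamma$. On the other hand, $1/q\notin\Gamma$, so $\Omega(s^{1/q})$ has degree $q$ over $\Omega$ and value group $\Gamma+\frac1q\Zz$. Since $\Omega$ is henselian, the norm of an element $\zeta\ne0$ of this extension has value $q\cdot u(\zeta)\in\Zz+q\Gamma$. So $1+tx^q$ is not a norm, and $\psi(x)$ fails even in $\Omega$. This proves \eqref{E:psi}.

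Thus $\psi$ defines the set $I=\{x\in L:u(x)>-\sqrt2/q\}$. As in \cite{Ho}, we pass to its ring of multipliers. If $u(y)\geq0$ then $yI\subseteq I$. Conversely, if $yI\subseteq I$ then, since $1\in I$, all powers of $y$ lie in $I$. As $\Gamma$ is archimedean, this gives $u(y)\geq0$. So the valuation ring of $(L,u)$ is defined by $\forall x\,(\psi(x)\to\psi(xy))$.
\end{proof}

We next produce admissible families, starting with case (a). The definition of finiteness used in the following proof is taken from \cite{JY1}.

\begin{lemma}\label{L:bounded}
Assume that $K$ is infinite and algebraically bounded, as witnessed by $K_0\subseteq\Kk$. Then there is an $(n,q)$-admissible family, for some $n$ and $q$.
\end{lemma}

\begin{proof}
Let $\phi\in\Delta$ and $X=\phi(\Kk,b)$. Then $X$ is finite if and only if there is $\alpha\in\Kk$ such that $(x,x')\mapsto x+\alpha x'$ is injective on $X^2$. Indeed, if $X$ is finite then all but finitely many $\alpha$ will do. If $X$ is infinite and $\alpha$ is such an element, choose $x,x'\in X$ algebraically independent over $K_0(b,\alpha)$. Both are definable over $(b,\alpha,x+\alpha x')$, contradicting algebraic boundedness.

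So the set of pairs $(a,b)$ such that $\phi(\Kk,b)$ is finite and contains $a$ is definable. For each such pair there is a polynomial $f$ over $K_0$ such that $f(\,\cdot\,,b)$ is non-zero and $f(a,b)=0$. By saturation, finitely many polynomials suffice for all pairs and all $\phi\in\Delta$. Let $c$ list their coefficients and let $d$ bound their degrees. Choose $n\geq\max\{2,\ch K,d\}$ so large that $P(c)$ is an $n$-tower over $P$, and let $q>n$ be prime.

Let $\CC$ consist of all countable subfields of $\Kk$ containing $c$. Then $P$ is good. If $F\in\CC$ and $b$ is from $F$, then a non-empty set $\phi(\Kk,b)$ is either finite, and its elements have degree at most $d$ over $F$, or infinite, and it contains an element transcendental over $F$. This gives (A1). Condition (A2) is clear, and (A3) is Lemma \ref{L:norm}(2).
\end{proof}

We turn to case (b), and take $(\Kk,v)$ to be an elementary extension of $(K,v)$. An imperfect field is not algebraically bounded, so here we have to restrict the family $\CC$.

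Assume that $\ch K=p>0$, and let $\tau=(\tau_1,\dots,\tau_e)$ be the given $p$-basis. Every $x\in\Kk$ can be written uniquely as
\[
x=\sum_{J\in\{0,\dots,p-1\}^e}\lambda_J(x)^p\,\tau^J .
\]
For a tuple $z$, let $\lambda(z)$ list all the $\lambda_J(x)$ with $x$ an entry of $z$, and let $\lambda^j$ be the $j$-th iterate of $\lambda$. Call a subfield $F\subseteq\Kk$ \emph{closed} if it contains $\tau$ and $F=F^p(\tau)$. In that case $F$ is stable under the $\lambda_J$, the extension $\Kk/F$ is separable, and every separable algebraic extension of $F$ inside $\Kk$ is closed. Moreover, $\bigcup_jF(\lambda^j(z))$ is the smallest closed field containing $F(z)$. In characteristic $0$ we call every subfield closed, and take $\lambda$ to be the identity.

\begin{lemma}\label{L:free}
Let $F$ be countable and closed, let $g\in F[Z,W]$, and let $(z_0,w_0)$ be a zero of $g$ in $\Kk$ with $\partial_Wg(z_0,w_0)\neq0$. Then every neighbourhood $U$ of $(z_0,w_0)$ contains a zero $(z,w)$ of $g$ such that $z$ is algebraically independent over $F$, the degree of $w$ over $F(z)$ is at most $\deg_Wg$, and some $\max\{2,\ch K\}$-tower over $F(z,w)$ is closed.
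\end{lemma}

\begin{proof}
We may assume that $\partial_Wg$ has no zero in $U$. By Fact \ref{F:IFT} there is an open ball $B$ around $z_0$ all of whose points lift to zeros of $g$ in $U$.

The inverse of $\lambda^j$ is a polynomial map. So $\lambda^j(B)$ is non-empty and open, hence Zariski dense. Also, for $i\le j$, a non-zero polynomial in $\lambda^i(z)$ is a non-zero polynomial in $\lambda^j(z)$, because $\lambda^{j-i}$ is a bijection. By saturation, there is $z\in B$ such that $\lambda^j(z)$ is algebraically independent over $F$ for every $j\geq 0$. Let $(z,w)\in U$ be a zero of $g$. Then $w$ is a simple root of $g(z,W)$, so it is separable over $F(z)$, of degree at most $\deg_Wg$. In characteristic $0$ we are done.

In characteristic $p$, put $F_j=F(\lambda^j(z),w)$. Then $\bigcup_jF_j$ is separable algebraic over a closed field, so it is closed. The field $F_{j+1}$ is obtained from $F_j$ by adjoining first the elements $\lambda_J(x)$ with $J\neq0$ and $x$ an entry of $\lambda^j(z)$, and then the elements $\lambda_0(x)$. The latter are $p$-th roots of elements already present. The number of the former is the difference between the lengths of $\lambda^{j+1}(z)$ and $\lambda^j(z)$, which is the transcendence degree of $F_{j+1}$ over $F_j$. So they are algebraically independent over $F_j$, and $\bigcup_jF_j$ is a $p$-tower over $F(z,w)$.
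\end{proof}

The Ax--Kochen--Ershov principle enters through the observation that an infinitesimal deformation of an elementary submodel is again elementary.

\begin{lemma}\label{L:henselian}
Assume that $(K,v)$ is relatively model complete. Then the family of countable closed subfields of $\Kk$ is $(n,q)$-admissible, for some $n$ and $q$.
\end{lemma}

\begin{proof}
Let $\phi\in\Delta$ and assume that $\phi(a,b)$ holds. Let $F_b=\bigcup_jP(\tau,\lambda^j(b))$ be the smallest closed field containing $b$. We claim that there are $f,g,h\in F_b[Z,W]$, for some tuple of variables $Z$, with the following property.
\begin{enumerate}
\item[($*$)] There is a zero $(z_0,w_0)$ of $g$ in $\Kk$, at which $h\cdot\partial_Wg$ does not vanish, such that $\phi(f(z,w)/h(z,w),b)$ holds for all zeros $(z,w)$ of $g$ close enough to $(z_0,w_0)$.
\end{enumerate}

Choose a countable $(M,v)\prec(\Kk,v)$ containing $F_b$ and $a$. Suppose that $\rho:M\to\Kk$ is an $F_b$-algebra homomorphism with $v(\rho(m)-m)>vM$ for all $m\in M$. Then $\rho$ preserves values and residues. So $\rho(M)$ is a model of $\mathrm{Th}(K,v,\tau)$ with value group $vM$ and residue field $Mv$. By relative model completeness $\rho(M)\prec\Kk$. Thus $\rho$ is elementary, and $\phi(\rho(a),b)$ holds.

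The conditions on $\rho$, together with $\neg\phi(\rho(a),b)$, form a partial type in countably many variables over $M$. It is not realized in $\Kk$, so by saturation some finite part of it is not realized. Hence there is a finite tuple $\bar m$ from $M$, with first entry $a$, such that every $\Kk$-point of the locus of $\bar m$ over $F_b$ that is close enough to $\bar m$ has its first entry in $\phi(\Kk,b)$.

Since $F_b(\bar m)/F_b$ is separable, we can write $F_b(\bar m)=F_b(z_0,w_0)$, where $z_0$ is a separating transcendence basis and $w_0$ is a single element. The ideal of $(z_0,w_0)$ over $F_b$ is generated by one polynomial $g$, and $\partial_Wg(z_0,w_0)\neq0$. Write $\bar m=\bar f(z_0,w_0)/h(z_0,w_0)$, with $\bar f$ a tuple of polynomials over $F_b$ and $h$ a single one. The map $\bar f/h$ is continuous where $h\neq0$, and it sends zeros of $g$ into the locus of $\bar m$. So ($*$) holds, with $f$ the first entry of $\bar f$. This proves the claim.

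The coefficients of $f,g,h$ are given by rational expressions over $P$ in $\tau$ and some $\lambda^j(b)$. There are countably many choices of such expressions. For each choice, the set of $b$ for which the expressions are defined and ($*$) holds is definable over $\tau$. These sets cover the set defined by $\exists x\,\phi(x,y)$, so by saturation finitely many of them do. Thus we can always achieve $\deg_Wg\leq d$, where $d$ depends only on $\Delta$.

Let $n=\max\{2,\ch K,d\}$ and let $q>n$ be prime. The field $P(\tau)$ is closed and purely transcendental over $P$, so $P$ is good. Let $F$ be countable and closed. If $b$ is from $F$ then $F_b\subseteq F$, and (A1) follows from ($*$) and Lemma \ref{L:free}. By Fact \ref{F:IFT}, all elements close to $1$ are $q$-th powers, so (A2) follows by applying Lemma \ref{L:free} to $W-Z$ at $(1,1)$. For (A3), Lemma \ref{L:norm} gives a zero of $N(Z;s)-r$ in $\Kk$ at which some partial derivative is non-zero. We apply Lemma \ref{L:free} with the corresponding variable in the role of $W$.
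\end{proof}

Theorem \ref{T:main} now follows from Proposition \ref{P:construction} and Lemmas \ref{L:bounded} and \ref{L:henselian}.

To answer Question \ref{Q:PpC} we show that P$p$C fields fall under case (a), with no assumption on their absolute Galois groups. The analogous result for perfect PAC fields is due to Chatzidakis and Hrushovski, \cite{ChHr}. The proof is a variant of the field crossing argument behind the embedding lemma for PAC fields, see \cite{FJ}.

\begin{proposition}\label{P:PpC}
Every P$p$C field and every PRC field is algebraically bounded.
\end{proposition}

\begin{proof}
Let $\Kk$ be an $\aleph_1$-saturated P$p$C field; for PRC fields, replace $p$-adic closures by real closures throughout. Let $G=\Gal(\Kk^{\alg}/\Kk)$. By an \emph{equivariant map} we mean a field isomorphism $f:A\to A'$ commuting with $G$, where $A$ and $A'$ are countable algebraically closed $G$-invariant subfields of $\Kk^{\alg}$.

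We claim that if $f$ is such a map, $a\in\Kk\setminus A$ and $T\subseteq\Kk$ is finite, then $f$ extends to an equivariant map on $B=A(a)^{\alg}$ sending $a$ outside $T$.

The field $B$ is the union of an increasing sequence of $G$-invariant, finitely generated, smooth $A$-algebras $R_i$ containing $a$. Indeed, $G$-orbits are finite, so every finite subset of $B$ lies in a finitely generated invariant $A$-algebra. This becomes smooth after inverting a suitable element, and we may invert all conjugates of that element.

Let $R$ be one of the $R_i$. Since $f$ commutes with $G$, the diagonal action of $G$ on $R\otimes_{A,f}\Kk^{\alg}$ is well defined. It is semilinear and has open stabilizers. By Galois descent, the invariants form the coordinate ring of an affine $\Kk$-variety $V_R$, which is smooth and geometrically integral. For a closed subgroup $D\leq G$ with fixed field $\Kk_D$, the points of $V_R(\Kk_D)$ correspond to the ring homomorphisms $R\to\Kk^{\alg}$ that extend $f$ and commute with $D$.

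Assume that $\Kk_D$ is a $p$-adic closure of $\Kk$, and let $C=A\cap\Kk_D$. Then $A=C^{\alg}$ and $C$ is relatively algebraically closed in $\Kk_D$, so $C\prec\Kk_D$. Since these fields are bounded, the restriction $D\to\Gal(A/C)$ is an isomorphism. By Galois descent again, $R=R^D\otimes_CA$, where $R^D\subseteq\Kk_D$ is a finitely generated $C$-algebra. As $C\prec\Kk_D$, there is a $C$-algebra homomorphism $R^D\to C$. Its $A$-linear extension $R\to A$ commutes with $D$. Composing with $f$, we get a point of $V_R(\Kk_D)$.

It follows that every non-empty open subvariety of $V_R$ has a point in every $p$-adic closure of $\Kk$, and so has a point in $\Kk$. Now $a\otimes1$ is a regular function on $V_R$, and it is non-constant because $a\notin A$. So it takes a value outside $T$ at some point of $V_R(\Kk)$. By saturation, we can choose such points for all the $R_i$ compatibly with the morphisms $V_{R_{i+1}}\to V_{R_i}$. Together they give an embedding $B\to\Kk^{\alg}$ that extends $f$, commutes with $G$ and sends $a$ outside $T$. This proves the claim.

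An equivariant map sends $A\cap\Kk$ onto $A'\cap\Kk$, and its inverse is equivariant. By the claim, these restrictions form a back-and-forth system in $\Kk$, so they are elementary. Let $a\in\Kk$ be transcendental over $\Qq(b)$, for a finite tuple $b$ from $\Kk$. Applying the claim to the identity on $\Qq(b)^{\alg}$, we see that $\mathrm{tp}(a/b)$ has infinitely many realizations. So $\Kk$ is algebraically bounded, with $K_0=\Qq$.
\end{proof}

Case (b) also applies to many fields whose given valuation is not known to be relatively model complete. As in \cite{HHJ}, one passes to a coarsening. In characteristic $0$ the next lemma is standard. In the archimedean case the idea is due to Jahnke and Kartas, \cite{JK}; see also \cite[\S 1.3]{GK}. We include the short proof.

\begin{lemma}\label{L:coarsen}
Let $K$ be a perfect field with a non-trivial henselian valuation $v$. Assume that $\ch K=0$, or that $vK$ is archimedean, or that $K$ is bounded. Then some elementary extension of $K$ has a non-trivial tame valuation.
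\end{lemma}

\begin{proof}
Let $(\Kk,v)$ be an $\aleph_1$-saturated elementary extension of $(K,v)$. A countable subset of $v\Kk$ generates a proper convex subgroup, and the corresponding coarsening is non-trivial and henselian. Assume that $\ch K=0$. If $\ch Kv=0$ then $v$ is tame. If $\ch Kv=p$, the coarsening given by $\{v(p)\}$ has residue characteristic $0$, so it is tame.

Now let $\ch K=p>0$ and put $\wp(y)=y^p-y$. For every $d$ there is a positive $\gamma_d\in vK$ such that every extension $K'/K$ of degree at most $d$ satisfies
\begin{equation}\label{E:AS}
K'=\wp(K')+\{x\in K':v(x)\geq-\gamma_d\}.
\end{equation}
If $vK$ is archimedean, any positive $\gamma_d$ will do, because $x\equiv x^{1/p^j}$ modulo $\wp(K')$ for all $j$. If $K$ is bounded, there are finitely many such $K'$ and each $K'/\wp(K')$ is finite, so it suffices to bound the values of finitely many representatives.

The value of $x\in K'$ is determined by the value of its norm. So, for fixed $d$, the validity of \eqref{E:AS} for all $K'$ is a first order property of $(K,v,\gamma_d)$, and it passes to $\Kk$. Let $w$ be the coarsening of $v$ on $\Kk$ given by $\{\gamma_d:d\geq1\}$. Then $\Kk'=\wp(\Kk')+\CO_w$ for every finite extension $(\Kk',w)$ of $(\Kk,w)$.

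Suppose that the absolute ramification group of $w$ is non-trivial. It is a pro-$p$ group, so the inertia group of some finite Galois extension $E/\Kk$ contains an element $\pi$ of order $p$. Let $\Kk'$ be its fixed field. Then $E=\Kk'(y)$ for some $y$ with $\wp(y)\in\Kk'$ and $w(\wp(y))\geq0$. Hence $w(y)\geq0$, while $\pi(y)-y\in\Ff_p^\times$. So $\pi$ acts non-trivially on the residue field, a contradiction. Since $\Kk$ is perfect, $(\Kk,w)$ is tame.
\end{proof}

We collect the consequences for pure fields. The PAC and PRC cases are due to Tyrrell, \cite{Ty2}, and the henselian cases overlap with \cite{Ty1}.

\begin{corollary}\label{C:list}
The following fields are finitely undecidable in the language of rings. In particular, none of them has a finitely axiomatizable theory.
\begin{enumerate}
\item P$p$C fields, PRC fields and perfect PAC fields.
\item Model complete large fields, and curve-excluding fields.
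\item Fields of finite imperfection degree with a non-trivial separably tame valuation, such as $\Ff_p((\Qq))$.
\item Fields of characteristic $0$ with a non-trivial henselian valuation.
\item Perfect fields with a henselian valuation of rank one, such as perfectoid fields and the perfect hull of $\Ff_p((t))$.
\item Bounded perfect fields with a non-trivial henselian valuation.
\end{enumerate}
\end{corollary}

\begin{proof}
The fields in (1) and (2) are infinite and algebraically bounded, by Proposition \ref{P:PpC} and \cite{ChHr, JuKo, JY2}, so Theorem \ref{T:main}(a) applies. For (3) use Fact \ref{F:AKE} and Theorem \ref{T:main}(b). By Lemma \ref{L:coarsen}, each field in (4)--(6) is elementarily equivalent to a field with a non-trivial tame valuation, and the same two results apply.
\end{proof}

\begin{remark}\label{R:limits}
By Theorem \ref{T:main}(b), the field $\Ff_p((t))$ is finitely undecidable if it is relatively model complete, and in particular if $\mathrm{Th}(\Ff_p((t)),v_t,t)$ is model complete. We do not know whether it is, and we have no unconditional proof for this field. Our theorem also makes no general assertion about imperfect PAC fields or about henselian fields of infinite imperfection degree; for results on those see \cite{Ty1, Ty2}.
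\end{remark}

\end{document}
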